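\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{\bf The optimal linear growth rate of the diameters of the level sets for Fisher-KPP equations in heterogeneous media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study one-dimensional Fisher-KPP equations whose growth rate is an arbitrary function of the space variable with values in $[\mu_-,\mu_+]$. Hamel and Nadin showed that the diameters of the level sets can grow linearly along a sequence of times if $\mu_+>2\mu_-$. We determine the largest possible rate of this growth, for every such pair $\mu_\pm$ and every level. It lies strictly between the previously known bounds, and it is attained by a medium built from the solution of an Abel integral equation. We also prove that the diameters are sublinear along some sequence of times in every medium if and only if $\mu_+\le(18+12\sqrt2)\,\mu_-$.
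\end{abstract}

\section{Introduction and main results}

This paper is concerned with the largest width that a front can develop in the equation
\begin{equation}\label{main}
\partial_tu=\partial_{xx}u+f(x,u),\quad t>0,\ x\in\R.
\end{equation}
Given $0<\mu_-\le\mu_+$, let $\F(\mu_-,\mu_+)$ be the class of uniformly continuous functions $f:\R\times[0,1]\to\R$ which are Lipschitz-continuous in the second variable, uniformly in the first, and satisfy
\begin{equation}\label{kpp}
f(\cdot,0)=f(\cdot,1)=0,\qquad \inf_{x\in\R}\Big(\frac{f(x,s_1)}{s_1}-\frac{f(x,s_2)}{s_2}\Big)>0\ \text{ for }0<s_1<s_2\le1,
\end{equation}
\begin{equation}\label{unif}
\frac{f(x,s)}{s}\to\mu(x)\in[\mu_-,\mu_+]\ \text{ as $s\to0^+$, uniformly in $x\in\R$}.
\end{equation}
The model case is $f(x,s)=\mu(x)s(1-s)$. The growth rate $\mu$ may oscillate at any number of scales. The initial condition $u_0:\R\to[0,1]$ is measurable, with
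\begin{equation}\label{u0}
u_0=0\ \text{ in }(0,+\infty),\qquad u_0(-\infty)=1.
\end{equation}
For $\gamma\in(0,1)$ and $t>0$, let $X^-_\gamma(t)$ and $X^+_\gamma(t)$ be the smallest and largest solutions $x$ of $u(t,x)=\gamma$. The diameter of this level set is
$$I_\gamma(t):=X^+_\gamma(t)-X^-_\gamma(t).$$

For $\mu_+>2\mu_-$, Hamel and Nadin \cite[Theorem~1.1]{HN} constructed media, made of long intervals where $\mu=\mu_-$ or $\mu=\mu_+$, in which $\liminf_{t\to+\infty}I_\gamma(t)/t=0$ and
\begin{equation}\label{HN}
\liminf_{\gamma\to0^+}\,\limsup_{t\to+\infty}\frac{I_\gamma(t)}t\ge\frac{\mu_+}{\sqrt{\mu_+-\mu_-}}-2\sqrt{\mu_-},\qquad
\limsup_{t\to+\infty}\frac{I_\gamma(t)}t\le2(\sqrt{\mu_+}-\sqrt{\mu_-}).
\end{equation}
Our first result replaces these two bounds by the optimal constant for the whole class $\F(\mu_-,\mu_+)$. To state it, set, for $\beta\ge2$ and $a\ge1$,
$$z_\beta:=\frac{4\beta}{(1+\sqrt{\beta-1})^2},\qquad t_\beta:=\frac{4\sqrt{\beta-1}}{(1+\sqrt{\beta-1})^2},$$
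$$Z_\beta(a):=z_\beta+\frac{2t_\beta}{\pi}\sqrt{(a-\beta)_+}-\frac{z_\beta}{\pi}\arctan\sqrt{\frac{(a-\beta)_+}{\beta-1}},$$
and, for $b>2$,
\begin{equation}\label{cstar}
c^*(b):=\max_{2\le\beta\le b}\ \min_{\Lambda>b}\,Y(\beta,\Lambda),\qquad Y(\beta,\Lambda):=\frac1{\sqrt{\Lambda-b}}\Big(\Lambda-\int_1^b\frac{Z_\beta(a)}{2\sqrt{\Lambda-a}}\,da\Big).
\end{equation}

\begin{thm}\label{th1}
Let $\mu_+>2\mu_->0$ and $D:=\sqrt{\mu_-}\,\big(c^*(\mu_+/\mu_-)-2\big)$.

{\rm(i)} For every $f\in\F(\mu_-,\mu_+)$, every $u_0$ as in \eqref{u0} and every $\gamma\in(0,1)$,
$$\limsup_{t\to+\infty}\frac{I_\gamma(t)}t\le D.$$

{\rm(ii)} There is $\mu\in C^\infty(\R)$, with all derivatives bounded, $\min\mu=\mu_-$ and $\max\mu=\mu_+$, such that, for every $f\in\F(\mu_-,\mu_+)$ with growth rate $\mu$, every $u_0$ as in \eqref{u0} and every $\gamma\in(0,1)$,
$$\liminf_{t\to+\infty}\frac{I_\gamma(t)}t=0\quad\text{and}\quad\limsup_{t\to+\infty}\frac{I_\gamma(t)}t=D.$$
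\end{thm}

The constant $D$ compares with \eqref{HN} as follows.

\begin{cor}\label{cor}
For all $\mu_+>2\mu_->0$,
$$\frac{\mu_+}{\sqrt{\mu_+-\mu_-}}-2\sqrt{\mu_-}<D<2(\sqrt{\mu_+}-\sqrt{\mu_-}).$$
Moreover, $c^*(b)\sim2\sqrt b$ as $b\to+\infty$, and $\big(\frac12+o(1)\big)(b-2)^{3/2}\le c^*(b)-2\le(b-2)^{3/2}$ as $b\to2^+$.
\end{cor}

The lower bound in \eqref{HN} is thus too small by a factor which tends to $2$ for large contrasts. Near $\mu_+=2\mu_-$ it vanishes to order $2$, whereas the true order is $3/2$. The upper bound in \eqref{HN} is never attained in $\F(\mu_-,\mu_+)$. A footnote in the arXiv version of \cite{HN} infers its optimality from the extremal spreading speeds $2\sqrt{\mu_\pm}$ found in \cite{GGN}, but these two speeds are reached along different sequences of times.

The extremal medium repeats one pattern at lacunary scales. In this pattern, $\mu$ equals $\mu_-$, then jumps to a value $\beta\mu_-$, increases continuously to $\mu_+$, and stays there for a while. The front jumps to the favourable region and leaves a gap behind, which is then filled from both sides. The increasing part is shaped so that the signals reflected by all of its points come back at the same time. This is a form of Abel's tautochrone problem, and $Z_\beta$ is its solution.

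Our second result deals with the other conclusion of \cite{HN}, the vanishing of the lower limit. We find the exact range of $\mu_\pm$ in which it holds for all media.

\begin{thm}\label{th2}
{\rm(i)} If $\mu_+\le(18+12\sqrt2)\,\mu_-$, then $\liminf_{t\to+\infty}I_\gamma(t)/t=0$ for every $f\in\F(\mu_-,\mu_+)$, every $u_0$ as in \eqref{u0} and every $\gamma\in(0,1)$.

{\rm(ii)} If $\mu_+>(18+12\sqrt2)\,\mu_-$, there is a smooth $f\in\F(\mu_-,\mu_+)$ for which this lower limit is positive for all such $u_0$ and $\gamma$.
\end{thm}

We do not determine the largest value of the lower limit in case (ii).

Let us recall what else is known about the widths. Zlato\v s \cite{Z} constructed transition fronts when $\mu_+<2\mu_-$, and $I_\gamma$ is then bounded for the Heaviside datum \cite{HN}. Strong localized heterogeneities destroy all transition fronts \cite{NRRZ}. In some random media, the width is at least logarithmic along a sequence of times \cite{CDS}. Unbounded widths also occur in almost periodic media with slowly decaying data \cite{LXZZ}. Recently, Drewitz, Hanigk and Hartung \cite{DHH} obtained diameters of order $t^\alpha$ along a sequence of times for each $\alpha\in(1/4,1)$, as well as unbounded diameters when $\mu_+=2\mu_-$. To our knowledge, \eqref{HN} was so far the best estimate in the linear regime.

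The proofs use the logarithmic rescaling of Freidlin \cite{F} and Evans and Souganidis \cite{ES}; jumps of KPP fronts already appear in \cite{F}. Here the coefficients need not have a limit, and the main step is to compare an arbitrary medium with a slowly varying one. We build the latter from the exponential solutions of the linearized equation, which also underlie \cite{Z}. The way they are averaged was suggested by the variational formulas of Schroeder \cite{S} and Nadin \cite{N} for periodic operators. The comparison reduces Theorem~\ref{th1}(i) to a linear program, which we solve by duality. The cosine subsolutions and the sums of exponentials used as barriers follow \cite{HN}. Theorem~\ref{th2} rests on a bound for the total variation of the arrival time of the front.

\section{Proof of Theorem~\ref{th1}(i)}\label{sec2}

By a change of units, we assume from now on that
$$\mu_-=1,\qquad\mu_+=b>2.$$
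We fix $f\in\F(1,b)$ and $u_0$. Since $0\le f(x,s)\le bs$,
\begin{equation}\label{heat}
e^{t\partial_{xx}}u(t_0,\cdot)\le u(t_0+t,\cdot)\le e^{bt}e^{t\partial_{xx}}u(t_0,\cdot)\quad\text{for }t_0\ge0,\ t>0.
\end{equation}
By \eqref{kpp}-\eqref{unif}, the function $f_0:=\inf_xf(x,\cdot)$ is positive in $(0,1)$ and $f_0'(0)\ge1$. By \cite{AW}, every nonzero solution $0\le v\le1$ of $\partial_tv=\partial_{xx}v+f_0(v)$ tends to $1$ uniformly in $\{|x|\le ct\}$ as $t\to+\infty$, for each $c\in[0,2)$. Comparison with translates of such a solution gives
\begin{equation}\label{spread}
\inf_{x\le ct}u(t,x)\to1\ \text{ as }t\to+\infty,\ \text{ for all }c<2.
\end{equation}

We first pass to the large-scale limit. Let $R_j\to+\infty$ be any sequence, and set
$$w_j(t,x):=-R_j^{-1}\ln u(R_jt,R_jx)\ge0\quad\text{in }Q:=(0,+\infty)^2.$$
By \eqref{heat} with $t_0=0$,
\begin{equation}\label{gauss}
\frac{x^2}{4t}-bt\le w_j(t,x)\le\frac{x^2}{4t}+o(1),
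\end{equation}
where $o(1)\to0$ locally uniformly in $Q$.

\begin{lem}\label{compact}
A subsequence of $(w_j)$ converges locally uniformly in $Q$ to a continuous function $w$.
\end{lem}

\begin{proof}
Let $(t,x)$ and $(t',x')$ lie in a given compact subset of $Q$, with $t\le t'\le t+\delta$ and $\delta$ small. Put $t_0=t-\delta$. By \eqref{heat}, $w_j(t,x)$ differs by at most $2b\delta$ from
$$-\frac1{R_j}\ln\int_\R\sqrt{\frac{R_j}{4\pi(t-t_0)}}\;e^{-R_j(x-\xi)^2/(4(t-t_0))}\,u(R_jt_0,R_j\xi)\,d\xi,$$
and likewise at $(t',x')$, with the same $t_0$. These quantities are bounded by \eqref{gauss}. As $u\le1$, restricting the integrals to a large fixed interval changes them by $o(1)$. On that interval we compare the two kernels pointwise, and get
$$|w_j(t,x)-w_j(t',x')|\le4b\delta+C_\delta(|t-t'|+|x-x'|)+o(1).$$
The Arzel\`a-Ascoli theorem applies.
\end{proof}

We work along this subsequence. For $x>0$ and $\lambda>0$, define
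$$T(x):=\min\{t>0:w(t,x)=0\},\qquad\tau_\lambda(x):=\min_{t>0}\Big(t+\frac{w(t,x)}\lambda\Big),$$
and set $T(0)=\tau_\lambda(0)=w(0,0)=0$. The minima exist by \eqref{spread}-\eqref{gauss}, and $x/(2\sqrt b)\le T(x)\le x/2$. Furthermore, $0\le\tau_\lambda\le T$, $\tau_\lambda$ is nonincreasing in $\lambda$, and $\lambda\tau_\lambda$ is nondecreasing in $\lambda$. The next lemma identifies $T$ as the arrival time of all levels.

\begin{lem}\label{arrival}
Let $(t_j,x_j)\to(t,x)\in Q$. Then $u(R_jt_j,R_jx_j)$ tends to $0$ if $t<T(x)$, and to $1$ if $t>T(x)$. If moreover $\mu=b$ in $[R_jx_j-d_j,R_jx_j+d_j]$ with $d_j\to+\infty$, then $T(x)=\tau_b(x)$.
\end{lem}

\begin{proof}
The case $t<T(x)$ is clear. Let $\lambda=b$ under the last assumption, and $\lambda=1$ otherwise. Since $\tau_\lambda\le T$, it suffices to show that the limit is $1$ whenever $t>\tau_\lambda(x)$.

Choose $t_0>0$ and $\e\in(0,1/2)$ with $t':=t_0+(w(t_0,x)+\e)/(\lambda-2\e)<t$. Choose $\eta\in(0,1)$ with $f(\cdot,s)\ge(\mu-\e)s$ for $s\le\eta$. For large $j$, the Harnack inequality gives
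$$u(R_jt_0+1,R_jx_j+\xi)\ge\alpha_j:=e^{-R_j(w(t_0,x)+\e)}\quad\text{for }|\xi|\le\pi/(2\sqrt\e).$$
On this interval, $(s,\xi)\mapsto\min(\eta,\alpha_je^{(\lambda-2\e)s})\cos(\sqrt\e\,\xi)$ is a subsolution. Hence $u(R_jt'+1,R_jx_j+\xi)\ge\eta\cos(\sqrt\e\,\xi)$. Since $R_j(t_j-t')\to+\infty$, we conclude by comparison with the equation with reaction $f_0$.
\end{proof}

Together with \eqref{spread}-\eqref{gauss}, this shows that, for all $t>0$ and $\gamma\in(0,1)$,
\begin{equation}\label{level}
\text{the sequences $X^\pm_\gamma(R_jt)/R_j$ are bounded, and $T=t$ at all their limit points.}
\end{equation}

We now construct the slowly varying medium. For $\Lambda>b$, the Riccati equations
$$\mp p_\pm'+p_\pm^2=\Lambda-\mu\quad\text{in }\R$$
have solutions with values in $[\sqrt{\Lambda-b},\sqrt{\Lambda-1}]$, because this interval is invariant, backward for $p_+$ and forward for $p_-$. The functions $\exp(\Lambda t\mp\int^xp_\pm)$ solve $\partial_tv=\partial_{xx}v+\mu v$. Set $P:=(p_++p_-)/2$. A direct computation gives
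\begin{equation}\label{P}
p_\pm=P\pm\tfrac12(\ln P)',\qquad(P^{-1/2})''=(\Lambda-\mu-P^2)P^{-1/2}.
\end{equation}
If $\tilde p_\pm$ corresponds to $\tilde\Lambda$, then $d=p_\pm-\tilde p_\pm$ is a bounded solution of $\mp d'+(p_\pm+\tilde p_\pm)d=\Lambda-\tilde\Lambda$. So $p_\pm$ is locally Lipschitz-continuous in $\Lambda\in(b,+\infty)$ for the sup norm. Along a further subsequence, we therefore have, for all $\Lambda>b$,
$$P(R_j\,\cdot)\rightharpoonup A_\Lambda,\qquad1/P(R_j\,\cdot)\rightharpoonup B_\Lambda\qquad\text{weakly-$*$ in }L^\infty(0,+\infty),$$
and $A_\Lambda,B_\Lambda\in L^\infty$ are locally Lipschitz-continuous in $\Lambda$. We omit the index $\Lambda$ when it is fixed. Define
$$m:=\Lambda-\frac AB,\qquad\sigma:=\sqrt{\frac{AB}{4m}},\qquad h(x):=\int_0^x\Big(A-\frac{\Lambda B}2\Big)=\int_0^x\frac B2(\Lambda-2m),$$
and, for $r>0$,
$$k(r):=2\sqrt{r(1-r)_+},\quad k_1(r):=k\big(\min(r,\tfrac12)\big),\quad k_2(r):=k\big(\max(r,\tfrac12)\big),\quad K:=k+k_2.$$
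The inequalities $(\Lambda-b)/P\le P\le(\Lambda-1)/P$ and $cP+1/(cP)\ge2$ (for $c>0$) pass to the weak limit. Hence, almost everywhere,
\begin{equation}\label{msigma}
1\le m\le b,\qquad2\sqrt m\,\sigma\ge1,\qquad A/\Lambda=\sigma\,k(m/\Lambda).
\end{equation}
The function $m$ plays the role of a growth rate, and $1/\sigma$ that of a local KPP speed. The next two lemmas bound $w$ from below and from above in terms of them.

\begin{lem}\label{lower}
For $\Lambda>b$ and $0\le x\le y$, one has $\tau_\Lambda(y)\ge\tau_\Lambda(x)+\int_x^yA/\Lambda$.
\end{lem}

\begin{proof}
Let $C_j:=\sup_{t>0}e^{-\Lambda t}u(t,R_jx)$. By \eqref{gauss} and Lemma~\ref{compact}, $C_j\le e^{-R_j(\Lambda\tau_\Lambda(x)+o(1))}$ (this is trivial if $x=0$). The maximum principle gives $u(t,\xi)\le C_j\exp(\Lambda t-\int_{R_jx}^\xi p_+)$ for $\xi\ge R_jx$. By \eqref{P}, we obtain $\Lambda t+w(t,y)\ge\Lambda\tau_\Lambda(x)+\int_x^yA$ for all $t>0$.
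\end{proof}

We call \emph{control} a measurable function $r(x)$ with values in a compact subset of $(0,1)$. Its travel time and its cost, per unit length, are
$$q_r:=\sigma\sqrt{\frac r{1-r}},\qquad L_r:=\frac{AB}{4q_r}-mq_r=\frac{m\sigma(1-2r)}{\sqrt{r(1-r)}}.$$
Since $q_r+rL_r/m=\sigma k(r)$ and $L_r$ has the sign of $1-2r$,
\begin{equation}\label{cost}
q_r+L_r/\lambda\le\sigma k(r)\quad\text{whenever $r$ lies between $1/2$ and $m/\lambda$}.
\end{equation}
For $r=m/\Lambda$, one has $q_r=B/2$ and $L_r=h'$. Below, $[x_0,x]$ is the interval with endpoints $x_0$ and $x$ in either order, and integrals over it are not oriented.

\begin{lem}\label{path}
Let $\Lambda>b$, $(t_0,x_0)\in Q\cup\{(0,0)\}$, $x_1>0$, and let $r$ be a control. Set
$$t(x):=t_0+\int_{[x_0,x]}q_r,\qquad J(x):=\omega+\int_{[x_0,x]}L_r,\qquad\text{where }\omega\ge w(t_0,x_0).$$
If $J\ge0$ in $[x_0,x_1]$, then $w(t(x_1),x_1)\le J(x_1)$.
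\end{lem}

\begin{proof}
Write $u=P^{-1/2}e^{-V}$. By \eqref{P},
$$\frac{\partial_tV}P=\partial_x\Big(\frac{\partial_xV}P\Big)-\frac{(\partial_xV)^2}P+P-\frac\Lambda P+\frac1P\Big(\mu-\frac{f(x,u)}u\Big).$$
The functions $V_j:=V(R_j\,\cdot,R_j\,\cdot)/R_j$ tend to $w$ locally uniformly. They satisfy the same equation, with $P_j:=P(R_j\,\cdot)$ and with a factor $1/R_j$ in front of the second order term. In $\Omega:=\{w>0\}$, the last term tends to $0$ locally uniformly, by \eqref{unif}.

Test the equation against $0\le\chi\in C_c^\infty(\Omega)$. Since $(\partial_x\chi)^2\le C\chi$, the second order term contributes at most $\e\iint\chi(\partial_xV_j)^2/P_j+C_\e R_j^{-2}$, for any $\e\in(0,1)$. For every $\kappa\in\R$, one has $(1-\e)(\partial_xV_j)^2/P_j\ge2\kappa\partial_xV_j-\kappa^2P_j/(1-\e)$. As $P_j$ does not depend on $t$, the remaining derivatives can be moved onto $\chi$. Letting $j\to+\infty$ and then $\e\to0$ gives
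\begin{equation}\label{HJ}
\partial_t(Bw)+2\kappa\,\partial_xw\le\kappa^2A-mB\quad\text{in }\mathcal D'(\Omega),\ \text{ for all }\kappa\in\R.
\end{equation}

Consider a compact arc of the curve $x\mapsto(t(x),x)$ contained in $\Omega$. Let $\tilde w$ be a mollification of $w$ in $t$ only, near this arc. Then $\tilde w$ and $\partial_t\tilde w$ are continuous, and \eqref{HJ} implies that
$$2\kappa\big(\tilde w(t,x')-\tilde w(t,x)\big)\le\int_x^{x'}\big(\kappa^2A-mB-B\,\partial_t\tilde w(t,\cdot)\big)$$
for all $\kappa$ and all segments $\{t\}\times[x,x']$ near the arc, with $x<x'$. In particular, $g(x):=\tilde w(t(x),x)$ is Lipschitz-continuous. Let $x$ be a Lebesgue point of $A$, $B$ and $q_r$ at which $g$ is differentiable. At this point, $2\kappa(g'-t'\partial_t\tilde w)\le\kappa^2A-mB-B\partial_t\tilde w$ for all $\kappa$. Here $t'=\pm q_r$, with the sign of $x_1-x_0$. The choice $\kappa=B/(2t')$ gives $\pm g'\le L_r$.

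We integrate this inequality and remove the mollification. It follows that $w(t(x),x)-J(x)$ does not increase along arcs contained in $\Omega$, as $x$ moves from $x_0$ to $x_1$. Wherever this difference is positive, the curve is in $\Omega$, since $J\ge0$. This proves the lemma if $x_0>0$. If $x_0=0$, start from $(T(\xi),\xi)$ with $J(\xi)$ in place of $\omega$, and let $\xi\to0^+$.
\end{proof}

With the control $r=1/2$, used in both directions, we see that $T$ and all $\tau_\lambda$ are Lipschitz-continuous in $[0,+\infty)$. Using also $r=\min(m/\lambda,1/2)$ and \eqref{cost}, we get
\begin{equation}\label{slopes}
|T'|\le\sigma,\qquad\tau_\lambda'\le\sigma\,k_1(m/\lambda)\qquad\text{a.e.}
\end{equation}
The two previous lemmas match along one curve, on which $w$ is therefore known exactly.

\begin{lem}\label{exact}
Let $\Lambda>b$, $H(x):=h(x)-\min_{[0,x]}h$ and $\vartheta:=\tau_\Lambda-H/\Lambda$.

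{\rm(i)} If $H(\xi)=0$, then $T(\xi)=\tau_\Lambda(\xi)$.

{\rm(ii)} If $x>0$ and $\xi$ is a minimum point of $h$ in $[0,x]$, then
$$\tau_\Lambda(x)=T(\xi)+\int_\xi^x\frac A\Lambda,\qquad\vartheta(x)=T(\xi)+\int_\xi^x\frac B2,\qquad w(\vartheta(x),x)=H(x).$$
\end{lem}

\begin{proof}
(i) Let $N\ge1$, $\delta=b/N$ and $\Lambda_i=\Lambda+i\delta$ for $0\le i\le N$. Write $A_i,B_i,h_i$ for the corresponding functions. Put $\xi_0=\xi$, and let $\xi_{i+1}$ be a minimum point of $h_{i+1}$ in $[0,\xi_i]$. Then each $\xi_i$ minimizes $h_i$ in $[0,\xi_i]$. As $\Lambda_N>2b$, the function $h_N$ is increasing and $\xi_N=0$. Since $h_{i+1}(\xi_{i+1})\le h_{i+1}(\xi_i)$ and $|h_{i+1}'-h_i'|\le C\delta$,
$$0\le\omega_i:=h_i(\xi_{i+1})-h_i(\xi_i)\le C\delta(\xi_i-\xi_{i+1}).$$
Apply Lemma~\ref{path} with the parameter $\Lambda_i$, from $(T(\xi_{i+1}),\xi_{i+1})$ to $\xi_i$, with $r=m/\Lambda_i$ and $\omega=\omega_i$. Here $J=h_i-h_i(\xi_i)$ is nonnegative and vanishes at $\xi_i$. Hence
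$$T(\xi_i)-T(\xi_{i+1})\le\int_{\xi_{i+1}}^{\xi_i}\frac{B_i}2=\int_{\xi_{i+1}}^{\xi_i}\frac{A_i}{\Lambda_i}+\frac{\omega_i}{\Lambda_i}\le\tau_{\Lambda_i}(\xi_i)-\tau_{\Lambda_{i+1}}(\xi_{i+1})+\omega_i,$$
by Lemma~\ref{lower} and $\tau_{\Lambda_{i+1}}\le\tau_{\Lambda_i}$. Summing over $i$ gives $T(\xi)\le\tau_\Lambda(\xi)+C\delta\xi$. Let $N\to+\infty$.

(ii) Let $t=T(\xi)+\int_\xi^xB/2$. Lemma~\ref{path}, with $r=m/\Lambda$ and $\omega=0$, gives $w(t,x)\le H(x)$. By (i) and Lemma~\ref{lower},
$$\tau_\Lambda(x)\le t+\frac{w(t,x)}\Lambda\le t+\frac{H(x)}\Lambda=\tau_\Lambda(\xi)+\int_\xi^x\frac A\Lambda\le\tau_\Lambda(x).$$
So equality holds throughout.
\end{proof}

We can now reduce the problem to a linear program. Its unknown is a finite nonnegative measure $n$ on $[1,b]$, with total mass $|n|$. It represents the distribution of the growth rate between the two ends of a level set. The constraints are
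\begin{align}
k(1/\lambda)+\int K(a/\lambda)\,\frac{n(da)}{2\sqrt a}&\ge1\quad\text{for all }\lambda\in[2,b],\label{C1}\\
k(1/\Lambda)+\int k(a/\Lambda)\,\frac{n(da)}{2\sqrt a}&\le1.\label{C2}
\end{align}
The first one expresses that no reflected signal reaches the left end before time $1$, and the second one that the right end has been reached by then.

\begin{lem}\label{reduction}
Let $0<z\le y$ satisfy $T(z)=T(y)=1$, and let $\Lambda\in(b,2b]$. Then there is a measure $n$ satisfying \eqref{C1}-\eqref{C2} and $|n|\ge y-z$.
\end{lem}

\begin{proof}
\emph{Step 1: the interval $[0,z]$.} We construct a measure $n_1\ge0$ on $[1,b]$ such that
\begin{equation}\label{left}
\begin{aligned}
\tau_\lambda(z)&\le k(1/\lambda)+\int k(a/\lambda)\,n_1(da)\quad\text{for }\lambda\in[2,b],\\
\tau_\Lambda(z)&=k(1/\Lambda)+\int k(a/\Lambda)\,n_1(da).
\end{aligned}
\end{equation}
Let $\xi$ minimize $h$ in $[0,z]$, and let $E:=\{x\in[\xi,z]:h(x)=\min_{[x,z]}h\}$. This closed set contains $\xi$ and $z$. Almost everywhere in $E$ one has $h'\ge0$, that is, $m\le\Lambda/2$. On a component $(x',x'')$ of $[\xi,z]\setminus E$, one has $h\ge h(x')=h(x'')$. By Lemma~\ref{path} with $r=m/\Lambda$, the increments of $T$ and of $\tau_\lambda$ over this component are at most $\int_{x'}^{x''}B/2=\int_{x'}^{x''}A/\Lambda$.

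Let $\rho$ be the image of $\sigma\mathbf 1_E\,dx$ under $m$, plus a Dirac mass at $\Lambda/2$ with weight $T(\xi)+\int_{[\xi,z]\setminus E}A/\Lambda$. It is carried by $[1,\Lambda/2]\subset[1,b]$. By \eqref{msigma}, \eqref{slopes} and Lemma~\ref{exact}(ii),
$$1=T(z)\le|\rho|,\qquad\tau_\lambda(z)\le\int k_1(a/\lambda)\,\rho(da),\qquad\tau_\Lambda(z)=\int k_1(a/\Lambda)\,\rho(da).$$
For all $\lambda\ge2$ and $a\ge1$,
$$k_1(a/\lambda)=k(1/\lambda)+\int_1^ak(s/\lambda)g_\lambda(s)\,ds,\qquad g_\lambda(s):=\Big(\frac1{2s}-\frac1{2(\lambda-s)}\Big)\mathbf 1_{\{s<\lambda/2\}},$$
and $0\le g_\lambda\le g_\Lambda$ if $\lambda\le\Lambda$. So \eqref{left} holds with $n_1:=(|\rho|-1)\delta_1+\rho((a,b])\,g_\Lambda(a)\,da$.

\emph{Step 2: the interval $[z,y]$.} Let $d:=1-\tau_\Lambda(y)\ge0$. We claim that
\begin{equation}\label{right}
1\le\tau_\lambda(z)+\int_z^y\sigma K(m/\lambda)+d\quad\text{for }\lambda\in[2,b].
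\end{equation}
For $\e\in(0,1/2)$, let $r=\min(m/\lambda,1-\e)$ and $\tilde r=\max(r,1/2)$. Both controls satisfy \eqref{cost}, and $L_{\tilde r}\le0$. Let $t_0$ realize the minimum defining $\tau_\lambda(z)$, and set
$$\omega:=w(t_0,z),\qquad G(x):=\omega+\int_z^x(L_r+L_{\tilde r}).$$

Suppose first that $G$ vanishes in $[z,y]$, and let $\zeta$ be its first zero. Apply Lemma~\ref{path} from $(t_0,z)$ to $\zeta$ with the control $r$, and then back to $z$ with the control $\tilde r$. On the way out, $J\ge G\ge0$. On the way back, $J(x)=-\int_z^xL_{\tilde r}$ is nonnegative and vanishes at $z$. Therefore, by \eqref{cost},
$$1=T(z)\le t_0+\int_z^\zeta(q_r+q_{\tilde r})+\frac{G(\zeta)}\lambda\le\tau_\lambda(z)+\int_z^y\sigma\big(k(r)+k(\tilde r)\big).$$
If instead $G>0$ in $[z,y]$, Lemma~\ref{path} applies from $(t_0,z)$ to $y$ with the control $r$, and
$$1-d=\tau_\Lambda(y)\le\tau_\lambda(y)\le\tau_\lambda(z)+\int_z^y\sigma k(r).$$
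Letting $\e\to0$ proves \eqref{right}.

\emph{Step 3: conclusion.} Let $n_2$ be the image of $\sigma\mathbf 1_{[z,y]}\,dx$ under $m$, and let $n:=2\sqrt a\,(n_1+n_2+d\,\delta_1)$. Then $|n|\ge\int_z^y2\sqrt m\,\sigma\ge y-z$. As $K\ge k$ and $K(1/\lambda)\ge1$, \eqref{C1} follows from \eqref{left} and \eqref{right}. By \eqref{left} and Lemma~\ref{lower}, the left side of \eqref{C2} is at most $\tau_\Lambda(z)+\int_z^yA/\Lambda+d\le\tau_\Lambda(y)+d=1$.
\end{proof}

It remains to solve the linear program, for a well chosen $\Lambda$.

\begin{lem}\label{LP}
There are $\beta^*\in[2,b)$ and $\Lambda^*\in(b,2b)$ such that
$$c^*(b)=Y(\beta^*,\Lambda^*)=\min_{\Lambda>b}Y(\beta^*,\Lambda)>Z_{\beta^*}(b),$$
and such that every measure $n$ satisfying \eqref{C1}-\eqref{C2} with $\Lambda=\Lambda^*$ has mass $|n|\le c^*(b)-2$.
\end{lem}

\begin{proof}
Let $e(\lambda,a):=(\sqrt{\lambda-a}-\sqrt a)^2$ if $\lambda\ge2a$, and $e(\lambda,a):=0$ otherwise. Set
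$$\mathcal K(\lambda,a):=\frac\lambda{2\sqrt a}K(a/\lambda)=2\sqrt{(\lambda-a)_+}+\frac{e(\lambda,a)}{2\sqrt a}.$$
The constraints \eqref{C1}-\eqref{C2} read
$$2\sqrt{\lambda-1}+\int\mathcal K(\lambda,a)\,n(da)\ge\lambda,\qquad2\sqrt{\Lambda-1}+\int\sqrt{\Lambda-a}\,n(da)\le\Lambda.$$

\emph{Step 1: the candidates.} Let $\beta\in[2,b]$. One checks that
\begin{equation}\label{zt}
z_\beta\sqrt{\beta-1}=\beta t_\beta,\qquad\frac{z_\beta-2}2=1-t_\beta\ge0,\qquad\frac{z_\beta}{2\sqrt{\beta-1}}\le t_\beta,
\end{equation}
and that $t_\beta<1$ if $\beta>2$. By the last inequality in \eqref{zt}, $Z_\beta$ is increasing in $[\beta,+\infty)$. For $a\ge\beta$,
$$Z_\beta(a)-z_\beta=\frac1\pi\int_\beta^a\Big(t_\beta-\frac{z_\beta}{2\sqrt{s-1}}\Big)\frac{ds}{\sqrt{a-s}}.$$
Multiply by $(\lambda-a)^{-1/2}$, integrate over $(\beta,\lambda)$, and use $\int_s^\lambda((\lambda-a)(a-s))^{-1/2}da=\pi$. After an integration by parts, we obtain the Abel equation
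\begin{equation}\label{abel}
z_\beta\sqrt{\lambda-1}+2\int_\beta^\lambda\sqrt{\lambda-a}\,Z_\beta'(a)\,da=t_\beta\lambda\quad\text{for all }\lambda\ge\beta.
\end{equation}
Another integration by parts gives
\begin{equation}\label{Phi}
\ell:=Y(\beta,\Lambda)-Z_\beta(b)=\frac{\Phi_\beta(\Lambda)}{\sqrt{\Lambda-b}},\qquad\Phi_\beta(\Lambda):=\Lambda-z_\beta\sqrt{\Lambda-1}-\int_\beta^b\sqrt{\Lambda-a}\,Z_\beta'(a)\,da.
\end{equation}
By \eqref{abel}, $\Phi_\beta(\Lambda)\ge(1-t_\beta)\Lambda+\int_\beta^\Lambda\sqrt{\Lambda-a}\,Z_\beta'(a)\,da>0$ for $\Lambda\ge b$. So $\ell>0$, and
$$n_{\beta,\Lambda}:=(z_\beta-2)\delta_1+Z_\beta'(a)\mathbf 1_{(\beta,b)}\,da+\ell\,\delta_b$$
is a nonnegative measure of mass $Y(\beta,\Lambda)-2$. It satisfies \eqref{C2} with equality. It also satisfies \eqref{C1}, since $\mathcal K(\lambda,1)=\sqrt{\lambda-1}+\lambda/2$. For $\lambda\in[2,\beta]$, this follows from \eqref{zt} and the monotonicity of $\sqrt{\lambda-1}/\lambda$. For $\lambda\in[\beta,b]$, it follows from \eqref{zt}-\eqref{abel}, with equality if $\beta\ge b/2$.

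\emph{Step 2: minimization in $\Lambda$.} One has $Y(\beta,\Lambda)\to+\infty$ as $\Lambda\to b$ or $\Lambda\to+\infty$, uniformly in $\beta\in[2,b]$. Let $\Lambda$ be a minimum point of $Y(\beta,\cdot)$, and let $\bar n:=2\delta_1+n_{\beta,\Lambda}$. The function
$$\lambda\mapsto\Phi_\beta(\lambda)-\ell\sqrt{\lambda-b}=\lambda-\int\sqrt{\lambda-a}\,\bar n(da)$$
is nonnegative and strictly convex in $(b,+\infty)$, and vanishes at all minimum points. So the minimum point $\Lambda=\Lambda(\beta)$ is unique, and hence continuous in $\beta$.

Since this function and its derivative vanish at $\Lambda$, the measure $\bar n(da)/(2\sqrt{\Lambda-a})$ is a probability measure with mean $\Lambda/2$. Its mass at $1$ is at least $1/\sqrt{\Lambda-1}$. Thus $\Lambda-2\le2(b-1)(1-1/\sqrt{\Lambda-1})$, that is,
$$\Lambda+\sqrt{\Lambda-1}\le2b-1.$$
It follows that
\begin{equation}\label{Lbound}
\Lambda(\beta)<2b,\qquad\Lambda(\beta)\le\tfrac43b\ \text{ if }4\le b\le5,\qquad\Lambda(\beta)\le\tfrac{10}7b\ \text{ if }5\le b\le7.
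\end{equation}
For the last two bounds, $cb+\sqrt{cb-1}-2b+1$ is concave in $b$, and it is nonnegative at the endpoints of the two intervals for $c=4/3$ and $c=10/7$ respectively.

\emph{Step 3: duality.} Let $\beta_0:=\max(2,b/2)\le\beta\le b$, $\Lambda>b$ and $p:=\sqrt{\Lambda-b}$. The function
$$\nu(\lambda):=\frac p{\pi(\Lambda-\lambda)\sqrt{b-\lambda}},\qquad\lambda<b,$$
is increasing, and $\int_a^b\nu(\lambda)(\lambda-a)^{-1/2}d\lambda=(\Lambda-a)^{-1/2}$. Integrating in $a$ gives $\int_a^b\sqrt{\lambda-a}\,\nu(\lambda)\,d\lambda=\sqrt{\Lambda-a}-p$. For $0<a\le b$, define
\begin{align*}
S(a)&:=\sqrt{\Lambda-a}-p-\frac12\int_\beta^b\mathcal K(\lambda,a)\,\nu(\lambda)\,d\lambda\\
&\phantom:=\int_0^\beta\sqrt{(\lambda-a)_+}\,\nu(\lambda)\,d\lambda-\frac1{4\sqrt a}\int_\beta^be(\lambda,a)\,\nu(\lambda)\,d\lambda.
\end{align*}
Every $n$ satisfying \eqref{C1}-\eqref{C2} obeys
\begin{equation}\label{dual}
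p|n|+\int S\,dn\le\Lambda-2\sqrt{\Lambda-1}-\frac12\int_\beta^b(\lambda-2\sqrt{\lambda-1})\,\nu(\lambda)\,d\lambda,
\end{equation}
with equality for $n=n_{\beta,\Lambda}$, by Step~1.

Since $\beta\ge b/2$, $S$ vanishes in $[\beta,b]$. Moreover,
\begin{equation}\label{mono}
a\mapsto\frac{\sqrt a\,S(a)}{(\beta-a)^2}\ \text{ is increasing in }(0,\beta).
\end{equation}
Indeed, the first integral in the second expression of $S$ contributes $\sqrt{a/(\beta-a)}\int_0^1\sqrt s\,\nu(a+s(\beta-a))\,ds$, which is increasing. For the second integral, when $2a<\lambda\le2\beta$,
$$\frac{\sqrt{e(\lambda,a)}}{\beta-a}=\frac{\lambda-2a}{\beta-a}\cdot\frac1{\sqrt{\lambda-a}+\sqrt a}$$
is a product of two positive nonincreasing functions of $a$.

\emph{Step 4: choice of $\beta^*$.} Let $\Sigma(\beta)$ be the value of $S(1)$ for the pair $(\beta,\Lambda(\beta))$. It is continuous in $[\beta_0,b]$, and $\Sigma(b)>0$. Step~5 will show that $\Sigma(\beta_0)<0$ if $b\ge4$. If $\Sigma(\beta_0)<0$, let $\beta^*\in(\beta_0,b)$ be a zero of $\Sigma$. Otherwise $b<4$, and we let $\beta^*=\beta_0=2$, so that $z_{\beta^*}=2$.

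Put $\Lambda^*=\Lambda(\beta^*)$. In both cases, $S\ge0$ in $[1,b]$ by \eqref{mono}, and $\int S\,dn_{\beta^*,\Lambda^*}=0$. By \eqref{dual}, every $n$ satisfying the constraints with $\Lambda=\Lambda^*$ has mass $|n|\le Y(\beta^*,\Lambda^*)-2$. Taking $n=n_{\beta,\Lambda^*}$, we get $Y(\beta,\Lambda^*)\le Y(\beta^*,\Lambda^*)$ for all $\beta\in[2,b]$. Thus $(\beta^*,\Lambda^*)$ is a saddle point of $Y$, and $Y(\beta^*,\Lambda^*)=c^*(b)$.

\emph{Step 5: $\Sigma(b/2)<0$ for $b\ge4$.} Let $\beta=b/2$. By homogeneity, the sign of $S(a)$ depends only on $a/b$ and $\Lambda/b$. If it is negative, it remains so when $a/b$ decreases, by \eqref{mono}. It also remains so when $\Lambda$ decreases: $\nu$ is then multiplied by a positive increasing function, while the positive term of $S$ involves only $\lambda<\beta$ and the negative term only $\lambda>\beta$. By \eqref{Lbound}, it suffices to check that $S(1)<0$ for $(b,p^2)=(4,4/3)$, $(5,15/7)$ and $(7,7)$.

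With $v=b-\lambda$ and $W(v):=1/((p^2+v)\sqrt v)$, one has $\pi S(1)/p=U_1-U_2$, where
\begin{align*}
U_1&:=\int_{b/2}^{b-1}\sqrt{b-1-v}\;W(v)\,dv\le\frac2{15}\Big(\frac b2-1\Big)^{3/2}\big(3W(b/2)+2W(b-1)\big),\\
U_2&:=\frac14\int_0^{b/2}\big(\sqrt{b-1-v}-1\big)^2W(v)\,dv\ge\frac4{15}\,\frac{(\sqrt{b-1}-1)^2\sqrt{b/2}}{p^2+b/14}.
\end{align*}
The first bound uses the convexity of $W$. The second uses $\sqrt{b-1-v}-1\ge(\sqrt{b-1}-1)(1-2v/b)$, and then Jensen's inequality for the measure $(1-2v/b)^2v^{-1/2}dv$, which has mass $\frac{16}{15}\sqrt{b/2}$ and mean $b/14$. In the three cases, these bounds give
$$U_1<0.121<0.124<U_2,\qquad U_1<0.141<0.168<U_2,\qquad U_1<0.114<0.139<U_2.$$
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}(i)]
Choose $R_j\to+\infty$ along which $I_\gamma(R_j)/R_j$ tends to the upper limit. By \eqref{level}, this limit equals $y-z$ for some $0<z\le y$ with $T(z)=T(y)=1$. Lemma~\ref{reduction} with $\Lambda=\Lambda^*$ and Lemma~\ref{LP} give $y-z\le c^*(b)-2$.
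\end{proof}

\section{Proofs of Theorem~\ref{th1}(ii) and Corollary~\ref{cor}}

We keep the notation of Section~\ref{sec2}. We say that $\mu$ has \emph{profile} $M$ in an open interval $U\subset(0,+\infty)$ if, for a.e.\ $x\in U$, $\mu(R_jx+\cdot)$ tends locally uniformly to the constant $M(x)$. Such media admit explicit barriers.

\begin{lem}\label{barrier}
Assume that $\mu$ has profile $M$ in $U$.

{\rm(i)} For all $\Lambda>b$, $A_\Lambda=1/B_\Lambda=\sqrt{\Lambda-M}$ a.e.\ in $U$.

{\rm(ii)} Let $[\xi,\xi']\subset U$. Let $\varphi$ be the minimum of finitely many functions $C-\lambda t\pm\int_\xi^x\sqrt{\lambda-M}$, each with its own $C\in\R$ and $\lambda>\limsup_j\max_{[\xi,\xi']}\mu(R_j\,\cdot)$. If $w\ge\varphi$ on $(0,+\infty)\times\{\xi,\xi'\}$, then $w\ge\varphi$ in $(0,+\infty)\times[\xi,\xi']$.

{\rm(iii)} If $0\le\xi<\xi'$ and $\mu(R_j\,\cdot)\to1$ locally uniformly in $(\xi,\xi')$, then
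$$T(x)\ge\min\Big(\tau_2(\xi)+\frac{x-\xi}2,\ \tau_2(\xi')+\frac{\xi'-x}2\Big)\quad\text{for }x\in[\xi,\xi'].$$
\end{lem}

\begin{proof}
The function $d=p_\pm(R_jx+\cdot)-\sqrt{\Lambda-M(x)}$ is a bounded solution of an equation $\mp d'+cd=M(x)-\mu(R_jx+\cdot)$ with a coefficient $c\ge2\sqrt{\Lambda-b}$. Hence $p_\pm(R_jx)\to\sqrt{\Lambda-M(x)}$ for a.e.\ $x\in U$, which gives (i).

For (ii), choose $b'$ strictly between the upper limit and the smallest $\lambda$. Apply the same argument to the Riccati equations with coefficient $\min(\mu,b')$ and parameter $\lambda$. For each function in the family and for large $j$, we get a positive solution $v_j$ of $\partial_tv=\partial_{xx}v+\mu v$ in $\R\times[R_j\xi,R_j\xi']$ such that $-R_j^{-1}\ln v_j(R_j\,\cdot,R_j\,\cdot)$ tends uniformly to that function. Fix $\e,t_1>0$. For large $j$, the sum of these solutions, multiplied by $e^{\e R_j}$, dominates $u$ on the parabolic boundary of $[0,R_jt_1]\times[R_j\xi,R_j\xi']$; small times are covered by \eqref{gauss}. The maximum principle gives (ii).

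For (iii), recall that $w(t,x)\ge2(\tau_2(x)-t)$. Apply (ii) with $M=1$ and $\lambda=2$ on compact subintervals of $(\xi,\xi')$, and use the continuity of $\tau_2$ and $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}(ii)]
Write $\beta=\beta^*$ and $c^*=c^*(b)$. Define a nondecreasing function $M$ in $(0,c^*]$ by
$$M=1\ \text{ in }(0,z_\beta),\qquad M(Z_\beta(a))=a\ \text{ for }a\in[\beta,b],\qquad M=b\ \text{ in }(Z_\beta(b),c^*].$$
Let $R_j=j!$. Set $\mu_0(x)=M(x/R_j)$ for $x\in[2R_j,c^*R_j]$ and $j\ge c^*$, and $\mu_0=1$ elsewhere. Let $\mu$ be the convolution of $\mu_0$ with a smooth compactly supported probability density. Then $\mu$ has the required regularity and extrema, and it has profile $M$ in $(0,c^*)$. We pass to a subsequence as in Section~\ref{sec2}.

\emph{Step 1: $T(y)<1$ for $Z_\beta(b)<y<c^*$.} By Lemma~\ref{barrier}(i), $h_\Lambda'=(\Lambda-2M)/(2\sqrt{\Lambda-M})$. Thus $h_{2b}(y)>0$, while $h_\Lambda(y)\to-\infty$ as $\Lambda\to b^+$. Choose $\Lambda$ with $h_\Lambda(y)=0$. As $M$ is nondecreasing, $h_\Lambda\ge0$ in $[0,y]$. By Lemma~\ref{exact} and \eqref{Phi},
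$$T(y)=\tau_\Lambda(y)=\frac1\Lambda\int_0^y\sqrt{\Lambda-M}=1-\frac{\sqrt{\Lambda-b}}\Lambda\big(Y(\beta,\Lambda)-y\big).$$
This is less than $1$, since $Y(\beta,\Lambda)\ge c^*>y$.

\emph{Step 2: $T(2)\ge1$.} Let $N\ge1$ and $\delta=(b-\beta)/N$. For $0\le i\le N$, set
$$\lambda_i=\beta+(i+1)\delta,\qquad\xi_i=Z_\beta(\beta+i\delta),\qquad\Gamma_i(x)=\int_0^x\sqrt{\lambda_i-M}\quad(0\le x\le\xi_i).$$
Let $\eta:=\max_{i<N}|\Gamma_i(\xi_i)-\lambda_i\Gamma_{i+1}(\xi_i)/\lambda_{i+1}|=O(\sqrt\delta)$. The incident and reflected barriers are
$$\varphi_i(t,x):=\Gamma_i(x)-\lambda_it,\qquad\psi_i(t,x):=2\Gamma_i(\xi_i)-\Gamma_i(x)-\lambda_it-\eta.$$
We show by downward induction on $i$ that
\begin{equation}\label{induction}
w\ge\min(\varphi_i,\psi_i,\dots,\psi_{N-1})\quad\text{in }(0,+\infty)\times(0,\xi_i].
\end{equation}
For $i=N$, this reads $w\ge\varphi_N$, and it follows from Lemma~\ref{lower} since $\lambda_N>b$. Assume it for $i+1$. At $x=\xi_i$, one has $\psi_i\le(\lambda_i/\lambda_{i+1})\varphi_{i+1}\le\max(\varphi_{i+1},0)$. As $w\ge0$, we get $w\ge\min(\psi_i,\dots,\psi_{N-1})$ there. At $x=\xi\in(0,\xi_i)$, one has $w\ge0\ge\varphi_i-\Gamma_i(\xi)$. Apply Lemma~\ref{barrier}(ii) in $[\xi,\xi_i]$ and let $\xi\to0^+$. This gives \eqref{induction}.

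Now take $i=0$ and $x=\xi_0=z_\beta$. By the Abel equation \eqref{abel}, uniformly in $i$,
$$\varphi_0(t,z_\beta)=\lambda_0(t_\beta-t)+O(\sqrt\delta),\qquad\psi_i(t,z_\beta)=\lambda_i(t_\beta-t)+O(\sqrt\delta).$$
Letting $N\to+\infty$ gives $w(t,z_\beta)\ge2(t_\beta-t)$ for $t\le t_\beta$. Hence $\tau_2(z_\beta)\ge t_\beta$. By Lemma~\ref{barrier}(iii) in $[0,z_\beta]$ and \eqref{zt},
$$T(2)\ge\min\Big(1,\ t_\beta+\frac{z_\beta-2}2\Big)=1.$$

\emph{Step 3: conclusion.} Let $y$ be as in Step~1 and $T(y)<t<1$. By Lemma~\ref{arrival}, $u(R_jt,2R_j)\to0$ and $u(R_jt,R_jy)\to1$. So $I_\gamma(R_jt)\ge(y-2)R_j$ for large $j$. Letting $y\to c^*$ and using part (i), we obtain $\limsup_{t\to+\infty}I_\gamma(t)/t=c^*-2$.

Finally, take the scales $R_j'=\sqrt{j!\,(j+1)!}$ instead of $R_j$. Then $\mu(R_j'\,\cdot)\to1$ locally uniformly in $(0,+\infty)$. Lemma~\ref{barrier}(iii), with $\xi=0$ and $\xi'\to+\infty$, gives $T(x)=x/2$. By \eqref{level}, $I_\gamma(R_j')/R_j'\to0$ along a subsequence.
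\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Clearly $c^*(b)\le Y(\beta^*,2b)<2\sqrt b$. Since $Z_\beta\ge2$, one also has $Y(\beta,\Lambda)\le2+(\sqrt{\Lambda-1}-1)^2/\sqrt{\Lambda-b}$. The choice $\Lambda=2b-2$ gives $c^*(b)\le2+(b-2)^{3/2}$.

For the lower bounds, take $\beta=b$, $s=\sqrt{b-1}$ and $p=\sqrt{\Lambda-b}$. By \eqref{zt}, \eqref{Phi} and $\sqrt{\Lambda-1}\le s+p^2/(2s)$, one has $Y(b,\Lambda)\ge z_b+b(1-t_b)/p+p(1-z_b/(2s))$. Therefore
$$c^*(b)\ge z_b+2\sqrt{b(1-t_b)\Big(1-\frac{z_b}{2s}\Big)}\ge t_b\,\frac b{\sqrt{b-1}}+(1-t_b)\,2\sqrt b>\frac b{\sqrt{b-1}}.$$
As $b\to+\infty$, $t_b\to0$. As $b\to2^+$, one has $z_b\ge2$, $1-t_b\sim(b-2)^2/16$ and $1-z_b/(2s)\sim(b-2)/2$. The asymptotic statements follow.
\end{proof}

\section{Proof of Theorem~\ref{th2}}

We still assume that $\mu_-=1$ and $\mu_+=b>2$. This is no restriction in part (i), since $\mu_+$ may be increased. The key estimate concerns the total variation of the arrival time.

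\begin{lem}\label{TV}
For every $f\in\F(1,b)$, every function $T$ obtained as in Section~\ref{sec2} satisfies
$$\int_0^x|T'|\le\frac b{2\sqrt{b-1}}\,T(x)\quad\text{for all }x>0.$$
\end{lem}

\begin{proof}
Fix $\Lambda>b$, and let $H$ and $\vartheta$ be as in Lemma~\ref{exact}. The function $\vartheta$ is continuous, $\vartheta(x)\ge cx$ for some $c>0$, and $\vartheta(x)$ minimizes $t\mapsto\Lambda t+w(t,x)$. We claim that
\begin{equation}\label{timeslope}
w(t,x)\le w(t+s,x)+\Lambda s\quad\text{for }x>0,\ t\ge\vartheta(x),\ s>0.
\end{equation}
Fix $s$. The inequality holds for $t=\vartheta(x)$, by minimality. For small $\xi>0$, it also holds for $x=\xi$ and $t\ge\vartheta(\xi)$, since $w(t,\xi)\le\xi/(4c)$ there by \eqref{gauss}. So it holds on the parabolic boundary of
$$\mathcal O:=\{(t,x):x>\xi,\ \vartheta(x)<t<t_1\},$$
which is relatively compact in $Q$ for each $t_1>0$.

Let $\e>0$ and $C_j:=e^{R_j(\Lambda s+\e)}\ge1$. For large $j$, the function $v:=u(\cdot+R_js,\cdot)-C_ju$ is nonpositive on the parabolic boundary of $R_j\mathcal O$. Where $v>0$, one has $C_ju<1$ and $C_jf(x,u)\ge f(x,C_ju)$ by \eqref{kpp}, so that $\partial_tv-\partial_{xx}v\le Cv$. The maximum principle gives $v\le0$ in $R_j\mathcal O$. Let $j\to+\infty$. As $\e$, $\xi$ and $t_1$ are arbitrary, \eqref{timeslope} follows.

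Now let $H(x)>0$. Then $w(\vartheta(x),x)>0$, so $\vartheta(x)<T(x)$. By \eqref{timeslope}, $w(t,x)\le\Lambda(T(x)-t)$ for $\vartheta(x)\le t\le T(x)$. Take the control $r=\max(m/\Lambda,1/2)$, for which $L_r\le0$. For $x'$ close to $x$, on either side, Lemma~\ref{path} applies from $x$ to $x'$ with $\omega=-\int_{[x,x']}L_r$ and $t_0=T(x)-\omega/\Lambda$. By \eqref{cost},
$$T(x')\le t_0+\int_{[x,x']}q_r\le T(x)+\int_{[x,x']}\sigma k_2(m/\Lambda).$$
Since $m\ge1$, one has $k_2(m/\Lambda)\le k(m/\Lambda)/k(1/\Lambda)$. With \eqref{msigma} and Lemma~\ref{lower}, we get
$$|T'|\le\tau_\Lambda'/k(1/\Lambda)\quad\text{a.e.\ in }\{H>0\}.$$
This also holds a.e.\ in $\{H=0\}$, where $T$ coincides with the nondecreasing function $\tau_\Lambda$. Integrate, use $\tau_\Lambda\le T$, and let $\Lambda\to b^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
For $b>2$, the inequality $b/(2\sqrt{b-1})>3$ is equivalent to $b>18+12\sqrt2$.

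(i) Suppose that $\liminf_{t\to+\infty}I_\gamma(t)/t>0$, and construct $T$ from any sequence $R_j\to+\infty$. By \eqref{level}, every $t>0$ has at least two preimages under $T$. The values of $T$ at its local extrema form an at most countable set. Since $T(0)=0$ and $T(+\infty)=+\infty$, any other value $t>0$ has an odd or infinite number of preimages, hence at least three.

Fix such a value $t_0$, and let $x$ be its largest preimage. Then $T>t_0$ in $(x,+\infty)$, so all preimages of the values $t<t_0$ lie in $[0,x]$. Moreover, $t_0$ has a preimage in $(0,x)$ which is not a local maximum point, so $\max_{[0,x]}T>t_0$. By Banach's indicatrix formula,
$$\int_0^x|T'|=\int_0^{+\infty}\#\big\{\xi\in[0,x]:T(\xi)=t\big\}\,dt>3t_0=3T(x).$$
Lemma~\ref{TV} then forces $b>18+12\sqrt2$.

(ii) Here $\kappa:=\sqrt{b-1}/b<1/6$. Choose $\theta>1$ with $2\kappa(2\theta+1)<1$. Let $\mu_0=b$ in $\bigcup_{i\ge1}[\theta^i-i,\theta^i+i]$ and $\mu_0=1$ elsewhere. Let $\mu$ be a mollification of $\mu_0$ as above, and $f(x,s)=\mu(x)s(1-s)$.

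Let $R_j\to+\infty$ be arbitrary. Along a subsequence, there are integers $i_j$ such that $\theta^{i_j}/R_j\to\xi>0$. Shifting all $i_j$ by one fixed integer, we can assume that
$$\kappa\theta\xi<1\le\kappa\theta^2\xi.$$
The function $\mu$ has profile $1$ in $(0,+\infty)$. By Lemmas~\ref{barrier}(i) and~\ref{exact}(ii), $\tau_\Lambda(x)=x\sqrt{\Lambda-1}/\Lambda$ for all $\Lambda>b$. Since $\tau_\Lambda\le\tau_b\le\Lambda\tau_\Lambda/b$, we get $\tau_2(x)\ge\tau_b(x)=\kappa x$. By Lemma~\ref{arrival}, $T(\theta\xi)=\kappa\theta\xi<1$.

On the other hand, $\mu(R_j\,\cdot)\to1$ locally uniformly in $(\xi,\theta\xi)$. At the point $z:=\theta\xi-(\frac12-\kappa)(\theta-1)\xi$, Lemma~\ref{barrier}(iii) gives
$$T(z)\ge\Big(\frac{\kappa(\theta+1)}2+\frac{\theta-1}4\Big)\xi>\kappa\theta^2\xi\ge1,$$
by the choice of $\theta$. By Lemma~\ref{arrival}, for large $j$,
$$\frac{I_\gamma(R_j)}{R_j}\ge\theta\xi-z\ge\frac{(1-2\kappa)(\theta-1)}{2\kappa\theta^2}>0.$$
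This constant does not depend on the sequence $(R_j)$, so it bounds $\liminf_{t\to+\infty}I_\gamma(t)/t$ from below.
\end{proof}

\end{document}
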